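\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\KKK}{\mathrm{K3}}
\newcommand{\Kum}{\mathrm{Kum}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

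\title[Signature of Lagrangian surfaces]{On the signature of Lagrangian surfaces in hyperkähler fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth Lagrangian surface of non-negative signature in a hyperkähler fourfold of $\KKK^{[2]}$-type or $\Kum_2$-type is a plane, a $\bP^1$-bundle over a curve, or an étale quotient of a torus. In particular, Lagrangian surfaces of general type satisfy $K^2<8\chi$. For $\KKK^{[2]}$-type, the Euler number $e$ and the signature $\tau$ of a non-ruled Lagrangian surface satisfy the sharp inequality $e\le 3\tau^2$, and we characterize the case of equality. For projective fourfolds containing no plane, we also prove the opposite inequality $e\ge\tau^2/42$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $X$ be a \emph{hyperkähler fourfold}: a compact Kähler manifold of dimension $4$, with trivial fundamental group, whose holomorphic $2$-forms are the multiples of one symplectic form~$\omega$. Two deformation types are known, represented by the Hilbert square of a K3 surface ($\KKK^{[2]}$-type) and by a generalized Kummer fourfold ($\Kum_2$-type). By a \emph{Lagrangian surface} we mean a smooth connected compact surface $B\subset X$ on which $\omega$ vanishes.

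It is not known which surfaces occur in this way. There is no local obstruction, since every surface is Lagrangian in its cotangent bundle. The compact examples include planes, ruled surfaces, abelian surfaces, symmetric squares of curves on K3 surfaces, and Fano surfaces of cubic threefolds; see \cite{AC} for a discussion, and \cite[Problem~17]{Problems} for a recent form of the question concerning rational surfaces. Here we consider its numerical side. We ask how large $K_B^2$ can be in terms of $\chi(\cO_B)$, that is, what replaces the Bogomolov--Miyaoka--Yau inequality $K^2\le9\chi$ for Lagrangian surfaces.

The answer is best expressed using the \emph{signature} $\tau(B)=K_B^2-8\chi(\cO_B)$, which for a Lagrangian surface is equal to $-\frac13c_2(X)\cdot[B]$. Several special cases have been studied. Hassett--Tschinkel \cite{HT:cones,HT:Kummer} used this intersection number and the self-intersection of $B$ to determine the class of a Lagrangian plane. Beauville \cite{Beauville} computed the invariants of the fixed locus of an antisymplectic involution when $b_2(X)=23$, and its signature is always $-8$. Ottem \cite{Ottem} studied the positivity of $c_2(X)$ on surfaces, and proved that this class is nef when $X$ is the variety of lines on a very general cubic fourfold. Lagrangian surfaces for which the restriction map $H^2(X,\bQ)\to H^2(B,\bQ)$ has rank one appear in the work of Markman \cite{Markman:modular} and Guo--Liu \cite{GuoLiu}. For $\KKK^{[2]}$-type, their class involves only two unknown coefficients, and one finds a relation between the Chern numbers, which in our notation reads $e(B)=3\tau(B)^2$.

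We make no assumption on the restriction map. In Section~\ref{sec:signature}, we prove for both known deformation types that a Lagrangian surface with $\tau(B)\ge0$ is a plane, a $\bP^1$-bundle over a curve, an abelian surface, or a bielliptic surface (Corollary~\ref{cor:classification}). Hence a Lagrangian surface of general type satisfies $K_B^2<8\chi(\cO_B)$. This excludes compact quotients of the ball or of the bidisc, as well as Kodaira fibrations. The situation is different for abelian fourfolds (cf.\ \cite{BogomolovTschinkel}), where a product of two curves of genus $2$ is Lagrangian in the product of their Jacobians.

In Section~\ref{sec:euler}, we show that the rank one relation is the extreme case of a general inequality. Every non-ruled Lagrangian surface in a fourfold of $\KKK^{[2]}$-type satisfies
\[
e(B)\le3\tau(B)^2,
\]
with equality exactly when the restriction map has rank one (Proposition~\ref{prop:upper}). For surfaces of general type, this gives
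\[
K_B^2\le8\chi(\cO_B)-\frac{1+\sqrt{1+48\chi(\cO_B)}}6.
\]
When $X$ is projective and contains no plane, we also obtain $e(B)\ge\tau(B)^2/42$ for every $B$ not contained in a prime exceptional divisor (Proposition~\ref{prop:lower}). This implies a finiteness statement for the Chern numbers of the surfaces that are not of general type, in the spirit of the theorem of Ellingsrud--Peskine \cite{EllingsrudPeskine} for surfaces in $\bP^4$. Sharpness is discussed in Section~\ref{sec:examples}.

The proofs view the class of $B$ as a self-adjoint operator on the Lorentzian space $\NS(X)_\bR$. The traces of this operator and of its square control the Chern numbers of $B$, while its action on the cones of divisors of $X$ is constrained by the geometry of rational curves.

These results do not determine the whole geography. We do not decide which pairs of Chern numbers satisfying the inequalities occur, nor whether the bielliptic case occurs, and we prove no upper bound on $e(B)$ for $\Kum_2$-type. The question of \cite{Problems} on rational surfaces is not answered here.

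\subsection*{Notation}
We write $(\cdot,\cdot)$ for the Beauville--Bogomolov--Fujiki form on $H^2(X,\bR)$. For a surface $B$, we write $e=c_2(B)$, $\chi=\chi(\cO_B)$, and $K^2=K_B^2$, so that
\begin{equation}\label{eq:noether}
\tau=\frac{K^2-2e}3=K^2-8\chi,\qquad e=4\chi-\tau.
\end{equation}
A surface is \emph{ruled} if it is birational to the product of a curve with $\bP^1$. For a compact Kähler surface, this is equivalent to being uniruled, and to having Kodaira dimension $-\infty$. We denote by $r(B)$ the rank of the restriction map $H^2(X,\bQ)\to H^2(B,\bQ)$.

\section{Setup}\label{sec:setup}

In this section, we collect the known results that we need and attach an operator to each Lagrangian surface. Throughout the paper, $X$ is of $\KKK^{[2]}$-type or $\Kum_2$-type.

The Fujiki relation provides a constant $c>0$ such that
\begin{equation}\label{eq:fujiki}
\int_Xa_1a_2a_3a_4=c\big((a_1,a_2)(a_3,a_4)+(a_1,a_3)(a_2,a_4)+(a_1,a_4)(a_2,a_3)\big)
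\end{equation}
for all $a_i\in H^2(X,\bR)$. Given a basis $(x_i)$ of $H^2(X,\bR)$ with dual basis $(x_i^*)$, we set $q^\vee\coloneqq\sum x_ix_i^*\in H^4(X,\bR)$. This class is independent of the basis. For the following statement, see \cite{OGrady}, \cite{HT:Kummer}, and \cite{BeckmannSong}.

\begin{theorem}\label{thm:table}
The second Betti number, the constant $c$, and the second Chern class of $X$ are as follows.
\[
\begin{array}{|c|c|c|c|}
\hline
&b_2&c&c_2(X)\\
\hline
\KKK^{[2]}&23&1&\frac65q^\vee\\
\Kum_2&7&3&2q^\vee\\
\hline
\end{array}
\]
For $\KKK^{[2]}$-type, the cup product $\Sym^2H^2(X,\bR)\to H^4(X,\bR)$ is an isomorphism.
\end{theorem}

The deformations of a pair $(X,B)$ are described by the period map \cite{Voisin}.

\begin{theorem}[Voisin]\label{thm:voisin}
Let $B\subset X$ be a Lagrangian surface and let $N$ be the kernel of $H^2(X,\bQ)\to H^2(B,\bQ)$. Then $B$ deforms, as a Lagrangian surface, along every small deformation of $X$ whose period remains in $\bP(N_\bC)$.
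\end{theorem}

\begin{lemma}\label{lemma:projective}
Every pair $(X,B)$ admits arbitrarily small deformations for which the fourfold is projective.
\end{lemma}
\begin{proof}
The real and imaginary parts of $[\omega]$ span a positive plane in $N_\bR$, which can be approximated by rational planes in $N_\bR$. By the local Torelli theorem and Theorem~\ref{thm:voisin}, these planes are the periods of small deformations $(X',B')$ of the pair. The lattice $\NS(X')$ then has signature $(1,b_2-3)$, so $X'$ is projective by the criterion of Huybrechts \cite{Huybrechts:basic}.
\end{proof}

Such a deformation preserves the Chern numbers of $B$, its Kodaira dimension, and $r(B)$. For the rest of this section, we assume that $X$ is projective.

The space $\NS(X)_\bR$ is Lorentzian. We let $\cC_X\subset\NS(X)_\bR$ be the closure of the component of $\{a\mid(a,a)>0\}$ containing the ample classes. This cone is self-dual. We let $\cM_X\subset\cC_X$ be the intersection of $\NS(X)_\bR$ with the closure of the birational Kähler cone. A prime divisor $E$ is called \emph{exceptional} if $(E,E)<0$. The next results can be found in \cite{Huybrechts:basic,Huybrechts:cone,Boucksom}; see also \cite[Section~5]{Markman:survey}.

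\begin{theorem}[Huybrechts, Boucksom]\label{thm:cones}\leavevmode
\begin{itemize}
\item[(i)] Every rational class in the interior of $\cC_X$ is big.
\item[(ii)] Prime exceptional divisors are uniruled, and $\cM_X$ consists of the classes $a\in\cC_X$ such that $(a,E)\ge0$ for every prime exceptional divisor $E$.
\item[(iii)] Every big class is the sum of a class in $\cM_X$ and a non-negative combination of prime exceptional divisors.
\end{itemize}
\end{theorem}

We will use three further results on the birational geometry of $X$. The first holds for every smooth projective variety with numerically trivial canonical class (\cite{Takayama}; see also \cite{BBP}).

\begin{theorem}[Takayama]\label{thm:takayama}
Every irreducible component of the stable base locus of a big divisor on $X$ is uniruled.
\end{theorem}

The second is proved in \cite{Matsushita}, building on \cite{BayerMacri,Markman:fibrations,Yoshioka}.

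\begin{theorem}[Bayer--Macrì, Markman, Yoshioka, Matsushita]\label{thm:syz}
Let $L$ be a line bundle on $X$ whose class is non-zero, isotropic, and contained in $\cM_X$. Then a positive power of $L$ defines a Lagrangian fibration on a hyperkähler fourfold birational to $X$. In particular, $L$ has Iitaka dimension~$2$.
\end{theorem}

The third is proved in \cite{WW}.

\begin{theorem}[Wierzba--Wiśniewski]\label{thm:ww}
A birational map between projective hyperkähler fourfolds is a composition of Mukai flops along planes. In particular, if $X$ contains no surface isomorphic to $\bP^2$, then $\cM_X$ is the nef cone of $X$.
\end{theorem}

We also recall the generic semipositivity theorem \cite{Miyaoka}.

\begin{theorem}[Miyaoka]\label{thm:miyaoka}
Let $B$ be a non-ruled smooth projective surface with an ample divisor $H$. For $m$ sufficiently large and divisible, the restriction of $\Omega_B$ to a general curve in $|mH|$ is nef.
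\end{theorem}

We now introduce the operator associated with a Lagrangian surface.

\begin{definition}
For a Lagrangian surface $B\subset X$, we let $A$ be the endomorphism of $H^2(X,\bR)$ defined by
\[
(Aa,b)=\int_Bab\qquad\text{for all }a,b\in H^2(X,\bR).
\]
It is self-adjoint and defined over $\bQ$.
\end{definition}

The following lemma extends to arbitrary $r(B)$ the computation that Hassett--Tschinkel made for planes.

\begin{lemma}\label{lemma:traces}
Let $B$ be a Lagrangian surface in the projective fourfold $X$.
\begin{itemize}
\item[(i)] The operator $A$ vanishes on $\NS(X)^\perp$ and takes its values in $\NS(X)_\bR$. Its kernel is that of the restriction map to $H^2(B,\bR)$, so its rank is $r(B)$.
\item[(ii)] We have $\tr A=-\frac52\tau$ for $\KKK^{[2]}$-type and $\tr A=-\frac32\tau$ for $\Kum_2$-type.
\item[(iii)] We have
\[
e\ge\frac1{2c}\left(\tr(A^2)-\frac{(\tr A)^2}{b_2+2}\right),
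\]
where $b_2=b_2(X)$, and equality holds for $\KKK^{[2]}$-type.
\end{itemize}
\end{lemma}
\begin{proof}
Let $N$ be as in Theorem~\ref{thm:voisin}. Since $N_\bC$ contains $[\omega]$, we have $N^\perp\subset\NS(X)_\bQ$, and therefore $\NS(X)^\perp\subset N$. The image of the restriction map is thus a subspace of $\NS(B)_\bR$. It contains an ample class, so the intersection form is non-degenerate on it by the Hodge index theorem. Hence $\ker A=N_\bR$, and the image of $A$ is $N_\bR^\perp$. This proves (i).

The normal bundle of $B$ is isomorphic to $\Omega_B$, so
\[
\int_Bc_2(X)=2e-K^2=-3\tau\qquad\text{and}\qquad\int_X[B]^2=e.
\]
As $\tr A=\sum(Ax_i,x_i^*)=\int_Bq^\vee$, statement (ii) follows from Theorem~\ref{thm:table}.

For (iii), we set
\[
M\coloneqq\frac1{2c}\left(A-\frac{\tr A}{b_2+2}\Id\right),\qquad\beta\coloneqq\sum_i(Mx_i)x_i^*\in H^4(X,\bR).
\]
Then $\tr M=\frac{\tr A}{c(b_2+2)}$, and \eqref{eq:fujiki} gives
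\[
\int_X\beta ab=c\big((\tr M)(a,b)+2(Ma,b)\big)=(Aa,b).
\]
So the class $\varepsilon\coloneqq[B]-\beta$ is orthogonal to every product of two classes of degree $2$. It follows that
\[
e=\int_B\beta+\int_X\varepsilon^2=\tr(AM)+\int_X\varepsilon^2,
\]
and $\tr(AM)$ is the right-hand side of the inequality in (iii). For $\KKK^{[2]}$-type, we have $\varepsilon=0$ by Theorem~\ref{thm:table}. In general, (i) shows that $\beta$ is a combination of $q^\vee$ and of products of divisor classes, so $\varepsilon$ is a real class of type $(2,2)$. By Poincaré duality, its product with any class of degree $2$ vanishes. Hence $\varepsilon$ is primitive, and $\int_X\varepsilon^2\ge0$ by the Hodge--Riemann relations.
\end{proof}

In view of (i), we will regard $A$ as an endomorphism of $\NS(X)_\bR$. This changes neither its rank nor the two traces.

\section{Rational curves and the sign of the signature}\label{sec:signature}

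In this section, we determine the possible Lagrangian surfaces of non-negative signature. We first show that a non-ruled Lagrangian surface is never contained in the stable base locus of a big divisor. This rests on the standard observation, going back to Mumford \cite{Mumford}, that a holomorphic $2$-form on a family of rational curves comes from the parameter space.

\begin{lemma}\label{lemma:curves}
Let $X$ be projective and let $B\subset X$ be a Lagrangian surface. If every point of $B$ lies on a rational curve of $X$, then $B$ is ruled.
\end{lemma}
\begin{proof}
The non-constant morphisms $\bP^1\to X$ sending $0$ into $B$ are parametrized by a scheme with countably many irreducible components. By assumption, the evaluation at $0$ is dominant onto $B$ on one of them. So there are a smooth irreducible variety $T$ and a morphism $u\colon\bP^1\times T\to X$, non-constant on each $\bP^1\times\{t\}$, such that $u_0\coloneqq u(0,\cdot)$ maps $T$ dominantly to $B$.

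Since $\bP^1$ has no non-zero holomorphic $1$-form, every holomorphic $2$-form on $\bP^1\times T$ is pulled back from $T$. Thus $u^*\omega$ is the pullback of $u_0^*\omega$, which is zero. By generic smoothness, $\omega$ vanishes on a dense open subset of the closure $Z$ of the image of $u$, so $\dim Z\le2$. As $Z$ is irreducible and contains $B$, we get $Z=B$. Hence $B$ is covered by rational curves.
\end{proof}

\begin{corollary}\label{cor:psef}
Let $X$ be projective and let $B\subset X$ be a non-ruled Lagrangian surface.
\begin{itemize}
\item[(i)] No prime exceptional divisor contains $B$.
\item[(ii)] For every $a\in\cC_X$, the class $a|_B$ is pseudo-effective.
\item[(iii)] For every ample class $h\in\NS(X)_\bR$, we have $Ah\in\cC_X$.
\end{itemize}
\end{corollary}
\begin{proof}
Every point of a uniruled projective variety lies on a rational curve. So by Lemma~\ref{lemma:curves}, the surface $B$ is not contained in any uniruled subvariety of $X$, which gives (i).

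For (ii), it suffices to treat a rational class $a$ in the interior of $\cC_X$. Such a class is big, and by Theorem~\ref{thm:takayama} its stable base locus does not contain $B$. Therefore some positive multiple of $a|_B$ is effective.

Finally, (ii) gives $(Ah,a)=\int_Bha\ge0$ for all $a\in\cC_X$, and (iii) follows since $\cC_X$ is self-dual.
\end{proof}

We combine this with the Hodge index theorem on $B$ to obtain a normal form for $A$.

\begin{lemma}\label{lemma:normal}
Let $X$ be projective, let $B\subset X$ be a non-ruled Lagrangian surface, and let $h\in\NS(X)_\bR$ be ample. Set $\ell\coloneqq Ah/\sqrt{(Ah,h)}$. There exist a basis $(v_i)$ of $h^\perp\subset\NS(X)_\bR$ with $(v_i,v_j)=-\delta_{ij}$, and real numbers $t_i\ge0$, such that
\begin{equation}\label{eq:normal}
Aa=(\ell,a)\ell-\sum_it_i(v_i,a)v_i\qquad\text{for all }a\in\NS(X)_\bR.
\end{equation}
Moreover, we have $(\ell,\ell)\ge0$ and
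\begin{align}
\tr A&=(\ell,\ell)+\sum_it_i,\label{eq:trace}\\
\tfrac12\big((\tr A)^2-\tr(A^2)\big)&=(\ell,\ell)\sum_it_i+\sum_{i<j}t_it_j+\sum_it_i(\ell,v_i)^2.\label{eq:defect}
\end{align}
\end{lemma}
\begin{proof}
We have $(Ah,h)=\int_Bh^2>0$, so $\ell$ is well defined, and $(\ell,\ell)\ge0$ by Corollary~\ref{cor:psef}. The symmetric bilinear form
\[
J(a,b)\coloneqq(\ell,a)(\ell,b)-(Aa,b)=\frac{\int_Bha\cdot\int_Bhb}{\int_Bh^2}-\int_Bab
\]
has $h$ in its kernel, and it is positive semidefinite by the Hodge index theorem. Since $h^\perp$ is negative definite, we can choose a basis $(v_i)$ as in the statement in which $J$ is diagonal. Then $J(a,b)=\sum t_i(v_i,a)(v_i,b)$ with $t_i\ge0$, which is \eqref{eq:normal}. Taking traces gives \eqref{eq:trace} and
\[
\tr(A^2)=(\ell,\ell)^2-2\sum_it_i(\ell,v_i)^2+\sum_it_i^2,
\]
from which \eqref{eq:defect} follows.
\end{proof}

To treat the case of signature zero, we need a bound on the symmetric powers of the tangent bundle.

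\begin{lemma}\label{lemma:sym}
Let $B$ be a non-ruled smooth projective surface whose canonical class is not numerically trivial. For every numerically trivial line bundle $P$ on $B$ and every $j\ge0$, we have $h^0(B,\Sym^jT_B\otimes P)\le1$.
\end{lemma}
\begin{proof}
This is clear for $j=0$, so let $j\ge1$ and fix an ample divisor $H$. Some positive multiple of $K_B$ is linearly equivalent to a non-zero effective divisor, so $K_B\cdot H>0$. Take $m$ sufficiently large and divisible, and a general curve $C\in|mH|$. Then $\Sym^jT_B\otimes P(-C)$ has no non-zero section, so it suffices to bound the number of sections on $C$.

The bundle $T_B|_C$ has negative degree, and by Theorem~\ref{thm:miyaoka} all its Harder--Narasimhan slopes are at most $0$. If they are all negative, so are those of $(\Sym^jT_B\otimes P)|_C$, and there is no non-zero section. Otherwise there is an exact sequence
\[
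0\to F\to T_B|_C\to G\to0,
\]
where $F$ and $G$ are line bundles with $\deg F=0$ and $\deg G<0$. Then $(\Sym^jT_B\otimes P)|_C$ has a filtration with quotients $F^{j-i}\otimes G^i\otimes P|_C$ for $0\le i\le j$. One of them has degree $0$ and the others have negative degree, which gives the bound.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{prop:signature}
Let $X$ be a hyperkähler fourfold of $\KKK^{[2]}$-type or $\Kum_2$-type, and let $B\subset X$ be a non-ruled Lagrangian surface. Then $\tau(B)\le0$. If $\tau(B)=0$, then $B$ is an abelian surface or a bielliptic surface.
\end{proposition}
\begin{proof}
We first assume that $X$ is projective, and fix a very ample class $h$. By \eqref{eq:trace} we have $\tr A\ge0$, so $\tau\le0$ by Lemma~\ref{lemma:traces}(ii).

Suppose that $\tau=0$. Then $(\ell,\ell)=0$ and all the $t_i$ vanish, so the image of $A$ is the isotropic line $\bR\ell$. As $A$ is defined over $\bQ$, there is a line bundle $L$ whose class $f$ is a positive multiple of $Ah$. This class is non-zero, isotropic, and contained in $\cC_X$. For every prime exceptional divisor $E$, Corollary~\ref{cor:psef}(i) gives
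\[
(Ah,E)=\int_BhE\ge0.
\]
Hence $f\in\cM_X$, and $L$ has Iitaka dimension $2$ by Theorem~\ref{thm:syz}. On the other hand, we have $Af=(\ell,f)\ell=0$, so $L|_B$ is numerically trivial by Lemma~\ref{lemma:traces}(i).

Assume that $K_B$ is not numerically trivial. Let $\cI$ be the ideal sheaf of $B$, and for $k>0$ filter $H^0(X,L^k)$ by the subspaces $H^0(X,\cI^j\otimes L^k)$. Since $B$ is Lagrangian, we have $\cI^j/\cI^{j+1}\simeq\Sym^jT_B$. By Lemma~\ref{lemma:sym}, each graded piece of the filtration has dimension at most $1$. Moreover, the multiplicity at a point of a divisor in $|L^k|$ is at most its degree $k\int_Xfh^3$, so $H^0(X,\cI^j\otimes L^k)=0$ for larger $j$. We obtain
\[
h^0(X,L^k)\le1+k\int_Xfh^3\qquad\text{for all }k>0,
\]
which is impossible for a line bundle of Iitaka dimension $2$. Thus $K_B$ is numerically trivial, so $B$ has Kodaira dimension $0$ and $K^2=\chi=0$ by \eqref{eq:noether}.

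By Lemma~\ref{lemma:projective}, these conclusions on the signature, the Kodaira dimension, and the Chern numbers hold without assuming $X$ projective. A compact Kähler surface of Kodaira dimension $0$ with $K^2=\chi=0$ is a torus or a bielliptic surface. Finally, a Lagrangian torus is projective, as is every Lagrangian submanifold of a hyperkähler manifold \cite{Campana}.
\end{proof}

\begin{corollary}\label{cor:classification}
Let $B$ be a Lagrangian surface in a hyperkähler fourfold of $\KKK^{[2]}$-type or $\Kum_2$-type.
\begin{itemize}
\item If $\tau(B)>0$, then $B\simeq\bP^2$.
\item If $\tau(B)=0$, then $B$ is a $\bP^1$-bundle over a curve, an abelian surface, or a bielliptic surface.
\end{itemize}
In particular, if $B$ is of general type, then $K^2<8\chi$.
\end{corollary}
\begin{proof}
A ruled surface other than $\bP^2$ is obtained from a $\bP^1$-bundle over a curve by $k\ge0$ blow-ups, and its signature is $-k$. The other surfaces are covered by Proposition~\ref{prop:signature}.
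\end{proof}

\section{Bounds for the Euler number}\label{sec:euler}

We now use the trace of $A^2$. We begin with the upper bound.

\begin{proposition}\label{prop:upper}
Let $X$ be a hyperkähler fourfold of $\KKK^{[2]}$-type, and let $B\subset X$ be a non-ruled Lagrangian surface. Then
\[
e(B)\le3\tau(B)^2,
\]
with equality if and only if $r(B)=1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:projective}, we may assume that $X$ is projective. Lemma~\ref{lemma:traces} gives $3\tau^2=\frac{12}{25}(\tr A)^2$ and $e=\frac12\tr(A^2)-\frac1{50}(\tr A)^2$. Therefore
\[
3\tau^2-e=\tfrac12\big((\tr A)^2-\tr(A^2)\big),
\]
which is non-negative by \eqref{eq:defect}. It vanishes when $A$ has rank one.

Conversely, suppose that it vanishes and that $A$ has rank at least $2$. For any ample class $h$, one of the numbers $t_i$ in \eqref{eq:normal} is then positive. This has two consequences: we have $\tr A>0$ by \eqref{eq:trace}, and $(\ell,\ell)=0$ by \eqref{eq:defect}. The quadratic form $h\mapsto(Ah,Ah)=(A^2h,h)$ thus vanishes on the ample cone, which is open in $\NS(X)_\bR$. Since $A^2$ is self-adjoint, we get $A^2=0$, contradicting $\tr A>0$.
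\end{proof}

\begin{corollary}\label{cor:generaltype}
A Lagrangian surface of general type in a fourfold of $\KKK^{[2]}$-type satisfies
\[
K^2\le8\chi-\frac{1+\sqrt{1+48\chi}}6,
\]
and in particular $K^2\le8\chi-2$. The surfaces of this kind with a given signature belong to finitely many deformation types of surfaces.
\end{corollary}
\begin{proof}
Set $s\coloneqq-\tau=8\chi-K^2$, which is a positive integer by Corollary~\ref{cor:classification}. By \eqref{eq:noether} and Proposition~\ref{prop:upper}, we have $4\chi+s\le3s^2$. Solving for $s$ gives the first inequality, and $\chi\ge1$ gives $s\ge2$.

For fixed $s$, there are finitely many possibilities for $\chi$ and $K^2$. The minimal model $B_0$ of $B$ satisfies $0<K_{B_0}^2\le9\chi$, so its Chern numbers and the number $K_{B_0}^2-K^2$ of blow-ups are bounded. We conclude by Gieseker's theorem \cite{Gieseker}.
\end{proof}

A self-adjoint operator on a Lorentzian space may have a pair of non-real eigenvalues. To get a lower bound for $e$, we need to exclude this.

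\begin{lemma}\label{lemma:real}
Let $X$ be projective. Suppose that $A$ maps into itself a closed convex cone with non-empty interior contained in $\cC_X$. Then all the eigenvalues of $A$ are real.
\end{lemma}
\begin{proof}
The cone contains no line, so the Perron--Frobenius theorem for cones \cite{Birkhoff} provides an eigenvector $v\in\cC_X$. If $(v,v)>0$, then $A$ preserves the negative definite space $v^\perp$, on which it is diagonalizable over $\bR$. If $(v,v)=0$, then $A$ preserves the flag $\bR v\subset v^\perp\subset\NS(X)_\bR$. The first and last quotients are real lines, and $A$ induces a self-adjoint operator on the negative definite space $v^\perp/\bR v$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $X$ be a projective hyperkähler fourfold of $\KKK^{[2]}$-type or $\Kum_2$-type, let $B\subset X$ be a Lagrangian surface, and set $r\coloneqq r(B)$. Assume one of the following:
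\begin{itemize}
\item[(i)] $X$ contains no plane, and $B$ is not contained in a prime exceptional divisor (the latter is automatic if $B$ is not ruled);
\item[(ii)] $B$ is not ruled and contains no curve of negative self-intersection.
\end{itemize}
Then
\[
e\ge\frac{25-r}{8r}\,\tau^2\ge\frac{\tau^2}{42}\quad\text{for $\KKK^{[2]}$-type},\qquad
e\ge\frac{9-r}{24r}\,\tau^2\ge\frac{\tau^2}{30}\quad\text{for $\Kum_2$-type}.
\]
\end{proposition}
\begin{proof}
In case (i), the cone $\cM_X$ is the nef cone by Theorem~\ref{thm:ww}, and we show that it is preserved by $A$. Let $a$ be nef. We have $(Aa,b)=\int_Bab\ge0$ for every nef class $b$. We also have $(Aa,E)\ge0$ for every prime exceptional divisor $E$, because $E|_B$ is effective. By Theorem~\ref{thm:cones}(i) and (iii), the class $Aa$ pairs non-negatively with all of $\cC_X$, so $Aa\in\cC_X$. Then $Aa\in\cM_X$ by Theorem~\ref{thm:cones}(ii).

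In case (ii), every pseudo-effective class on $B$ is nef. By Corollary~\ref{cor:psef}(ii), we have $(Aa,b)\ge0$ for all $a,b\in\cC_X$, so $A$ preserves $\cC_X$.

In both cases, the eigenvalues of $A$ are real by Lemma~\ref{lemma:real}. At most $r$ of them are non-zero, so $(\tr A)^2\le r\tr(A^2)$ by the Cauchy--Schwarz inequality. Lemma~\ref{lemma:traces}(iii) now gives
\[
e\ge\frac{(\tr A)^2}{2c}\left(\frac1r-\frac1{b_2+2}\right).
\]
We conclude using Lemma~\ref{lemma:traces}(ii), Theorem~\ref{thm:table}, and the bound $r\le b_2-2$.
\end{proof}

\begin{corollary}\label{cor:finite}
Consider all pairs $(X,B)$ satisfying one of the assumptions of Proposition~\ref{prop:lower}. The surfaces $B$ that are not of general type have $\tau\ge-63$, and their Chern numbers take finitely many values. Those of general type satisfy
\[
8\chi-21-\sqrt{441+168\chi}\le K^2<8\chi.
\]
\end{corollary}
\begin{proof}
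With $s\coloneqq-\tau$, we have $s^2\le42e=42(4\chi+s)$, so $s\le21+\sqrt{441+168\chi}$. Together with Corollary~\ref{cor:classification}, this proves the last statement.

If $B$ is ruled, then $\chi\le1$, so $-1\le s\le45$, and $e\ge0$ gives $\chi\ge-11$. If $B$ has Kodaira dimension $0$ or $1$, then $K^2\le0$ and $\chi\ge0$, so $0\le8\chi\le s$. Hence $e\le\frac32s$ and $s\le63$.
\end{proof}

\section{Examples}\label{sec:examples}

We compare the bounds with the classical Lagrangian surfaces in fourfolds of $\KKK^{[2]}$-type.

\subsection*{The case of equality}
The smooth fibers of a Lagrangian fibration have $e=\tau=0$. The Fano surface of lines on a smooth hyperplane section of a smooth cubic fourfold is Lagrangian in the variety of lines of that fourfold \cite{Voisin}. The fixed locus of the covering involution of a general double EPW sextic is also a Lagrangian surface. The invariants of these last two surfaces are computed in \cite{ClemensGriffiths} and \cite{Beauville}.
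\[
\begin{array}{|c|c|c|c|c|}
\hline
B&K^2&\chi&e&\tau\\
\hline
\text{abelian surface}&0&0&0&0\\
\text{Fano surface}&45&6&27&-3\\
\text{EPW fixed surface}&360&46&192&-8\\
\hline
\end{array}
\]
All three satisfy $e=3\tau^2$. So Proposition~\ref{prop:upper} and the first inequality of Corollary~\ref{cor:generaltype} are both attained by surfaces of general type.

\subsection*{Curves on K3 surfaces}
Let $C$ be a smooth curve of genus $g\ge2$ on a projective K3 surface $S$. Its symmetric square is a Lagrangian surface in $S^{[2]}$, with
\[
K^2=(g-1)(4g-9),\qquad e=(g-1)(2g-3),\qquad\tau=1-g.
\]
Thus $e=2\tau^2+\tau$ with $\tau$ unbounded, so the exponent $2$ in Proposition~\ref{prop:upper} cannot be lowered. For $g=3$, the surface is of general type with $K^2=6$ and $\chi=1$, so the bound $K^2\le8\chi-2$ is attained as well.

For $g=2$, the surface is the blow-up of the Jacobian of $C$ at one point, and $S^{[2]}$ contains a plane. We have $e=1$ and $\tau=-1$. The classes coming from $H^2(S,\bQ)$ restrict to multiples of a single class, so $r(B)\le2$, and $r(B)=2$ by Proposition~\ref{prop:upper}. The inequality $e\ge\frac{25-r}{8r}\tau^2$ would read $1\ge\frac{23}{16}$. So this inequality can fail for a non-ruled surface when neither assumption of Proposition~\ref{prop:lower} holds.

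Finally, two disjoint smooth rational curves on $S$ give a Lagrangian surface $\bP^1\times\bP^1\subset S^{[2]}$ with $e=4$ and $\tau=0$. This shows that ruled surfaces must be excluded from Proposition~\ref{prop:upper}.

\end{document}
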